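# A VARIATIONAL PROOF OF THE MEASURE CHANGE THEOREM FOR JUMP-DIFFUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

We prove the theorem of Cheridito, Filipović and Yor on absolute continuity and equivalence for jump-diffusions with explosion and killing. The proof uses no stochastic calculus: the change of measure is found by minimizing an exponential moment.

**1. Introduction.** This note gives a short, self-contained proof of Theorem 2.4 of Cheridito, Filipović and Yor [1], which compares the laws $\mathbb P$ and $\mathbb Q$ of two jump-diffusions. Let $\Lambda$ be the exponent in the Novikov-type condition of that theorem, and let $G$ be an elementary integral of the processes that should become martingales after the change of measure. A pointwise inequality between the two generators gives
$$\mathbb E_{\mathbb P}[e^{G+\Lambda}]\ge 1,$$
and the Novikov-type condition says that the left side is finite. We minimize it over $G$. By the parallelogram law, $e^{G+\Lambda}$ converges along any minimizing sequence. The first-order condition shows that the normalized limit is the density of a solution of the new martingale problem.

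Section 2 recalls the setting and states the theorem. Section 3 carries out the minimization and shows that the resulting density is strictly positive. The theorem is deduced in Section 4. Two known facts about the path space are proved in the Appendix, so that only textbook martingale and measure theory is taken for granted.

The proof in [1] turns the process into a semimartingale and identifies its characteristics. It then builds a stochastic exponential from the continuous martingale part and the compensated jump measure, and applies the criterion of Lépingle and Mémin [11] and Girsanov's theorem. None of these steps is needed here. What we keep from [1] is the final identification of the measure through uniqueness for the stopped martingale problem, which is taken there from Ethier and Kurtz [5].

Criens and Glau [2, 3] treat general semimartingales on stochastic intervals, again through characteristics and Girsanov's theorem. Ruf [14] and Larsson and Ruf [9] obtain short proofs of Novikov-type criteria from the Föllmer measure.

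Léonard [10] is closest in spirit. He simplifies Girsanov theory by combining exponential martingales with the variational formula for relative entropy. His argument runs in the opposite direction: it assumes finite entropy and derives the characteristics.

Rogers [13] constructs martingale measures in discrete time by minimizing an exponential moment. The dual problem of minimizing entropy is studied by Csiszár [4], who uses a parallelogram identity, and by Frittelli [7].

The exponential martingales in Lemma 3.2 are classical; see [5], Section 4.3, and Palmowski and Rolski [12]. The nonlinear generator behind them and its Legendre transform are standard in large deviations; see Feng and Kurtz [6]. To our knowledge, the use of $e^\Lambda\cdot\mathbb P$ as reference measure and the averaging over scales in Section 3 are new in this context.

**2. Statement of the main result.** The setting is that of [1]. Let $E\subset\mathbb R^d$ be closed, with one-point compactification $E_\Delta=E\cup\{\Delta\}$. Functions on $E$ are given the value $0$ at $\Delta$. The space $\Omega$ consists of the càdlàg paths in $E_\Delta$ that stay at $\Delta$ from the first time $T_\Delta$ at which they or their left limits equal $\Delta$. We write $X$ for the coordinate process, $\mathcal F=\sigma(X_s:s\ge0)$ and $\mathcal F_t=\sigma(X_s:s\le t)$. Unless another filtration is named, stopping times and martingales refer to $(\mathcal F_t)$. The $\sigma$-algebra of a stopping time $T$ in the filtration $(\mathcal F_{t+})$ is denoted by $\mathcal F_{T+}$.

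With $\|\Delta\|=\infty$, put
$$T_n'=\inf\{t:\|X_{t-}\|\vee\|X_t\|\ge n\},\qquad T_n=\begin{cases}T_n',&T_n'<T_\Delta,\\ \infty,&T_n'=T_\Delta,\end{cases}\qquad T_{\rm expl}=\lim_n T_n .$$
If $T_{\rm expl}$ is finite, then $T_n<T_{\rm expl}=T_\Delta$ for all $n$. The following variant of [1], Proposition 2.1, is proved in the Appendix.

PROPOSITION 2.1. *Every stopping time $T$ satisfies $\mathcal F_{T+}\subset\sigma\big(\bigcup_n\mathcal F_{(T\wedge T_n)+}\big)$.*

Let $\chi:\mathbb R^d\to\mathbb R^d$ be bounded, continuous and equal to the identity near $0$. Consider measurable coefficients on $E$: a symmetric positive semi-definite matrix $\alpha$, a vector $\beta$, a rate $\gamma\ge0$, and a kernel $\mu(x,d\xi)$ of jumps from $x$ to $x+\xi\in E$. Suppose that
$$\alpha,\ \beta,\ \gamma\ \text{ and }\ \int(\|\xi\|^2\wedge1)\,\mu(\cdot,d\xi)\quad\text{are bounded on compact sets,}\tag{2.1}$$
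and define
$$\begin{aligned}\mathcal Af(x)={}&\tfrac12\sum_{i,j}\alpha_{ij}(x)\partial_{ij}f(x)+\langle\beta(x),\nabla f(x)\rangle-\gamma(x)f(x)\\&+\int\big(f(x+\xi)-f(x)-\langle\nabla f(x),\chi(\xi)\rangle\big)\,\mu(x,d\xi).\end{aligned}\tag{2.2}$$
A second operator $\tilde{\mathcal A}$ is defined in the same way from coefficients $(\alpha,\tilde\beta,\tilde\gamma,\tilde\mu)$ that satisfy the same conditions. As in [1], both are operators from $C_c^2(E)$ into the bounded measurable functions.

DEFINITION 2.2. A probability measure on $(\Omega,\mathcal F)$ *solves the martingale problem* for $\mathcal A$ if it makes
$$M^f_t=f(X_t)-f(X_0)-\int_0^t\mathcal Af(X_s)\,ds$$
a martingale for each $f\in C_c^2(E)$. The problem is *well posed* if each initial distribution on $E$ belongs to exactly one solution. For $\tilde{\mathcal A}$ we write $\tilde M^f$ in place of $M^f$.

Let $U^1\subset U^2\subset\cdots$ be open subsets of $E$ with union $U$. We assume that on $U$,
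$$\tilde\beta=\beta+\alpha\phi_1+\int(\phi_3(\cdot,\xi)-1)\chi(\xi)\,\mu(\cdot,d\xi),\qquad\tilde\gamma=\phi_2\gamma,\qquad\tilde\mu(\cdot,d\xi)=\phi_3(\cdot,\xi)\,\mu(\cdot,d\xi),\tag{2.3}$$
for measurable maps $\phi_1:U\to\mathbb R^d$, $\phi_2:U\to(0,\infty)$ and $\phi_3:U\times\mathbb R^d\to(0,\infty)$.

Let $R_n$ be the first time at which $X$ or $X_-$ lies outside $U^n\cup\{\Delta\}$, and let $R_\infty$ be the corresponding time for $U_\Delta=U\cup\{\Delta\}$. Put
$$S_n=R_n\wedge T_n\wedge n,\qquad S_\infty=R_\infty\wedge T_{\rm expl}.$$
The times $T_n$, $R_n$ and $S_n$ are stopping times (see [5], Proposition 2.1.5). Moreover, $S_n\uparrow S_\infty$, because up to any time $t<S_\infty$ the path and its left limits remain in the union of $\{\Delta\}$ and a compact subset of $U$.

Finally, with $\ell(p)=p\log p-p+1$, set
$$\lambda=\tfrac12\langle\alpha\phi_1,\phi_1\rangle+\gamma\,\ell(\phi_2)+\int\ell(\phi_3(\cdot,\xi))\,\mu(\cdot,d\xi),\qquad\Lambda_n=\int_0^{S_n}\lambda(X_t)\,dt .$$

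THEOREM 2.3 ([1], Theorem 2.4). *Suppose that $\mathbb P$ and $\mathbb Q$ solve the martingale problems for $\mathcal A$ and $\tilde{\mathcal A}$, respectively, that the second problem is well posed, that $\mathbb Q\ll\mathbb P$ on $\mathcal F_0$, and that*
$$\mathbb E_{\mathbb P}[e^{\Lambda_n}]<\infty\qquad\text{for all }n.\tag{2.4}$$
*Then there is a nonnegative càdlàg $\mathbb P$-supermartingale $D$ with the following properties for every stopping time $T$.*

(2.5) *$\mathbb Q=D_T\cdot\mathbb P$ on $\mathcal F_T\cap\{T<S_\infty\}$.*

(2.6) *If $\mathbb Q[T<S_\infty]=1$, then $\mathbb Q=D_T\cdot\mathbb P$ on $\mathcal F_T$.*

(2.7) *If $\mathbb Q\sim\mathbb P$ on $\mathcal F_0$ and $\mathbb P[T<S_\infty]=\mathbb Q[T<S_\infty]=1$, then $\mathbb Q\sim\mathbb P$ on $\mathcal F_T$.*

(2.8) *If $\mathbb Q[T<R_\infty]=1$ and $(D_{T\wedge T_n})_{n\ge1}$ is uniformly integrable under $\mathbb P$, then $\mathbb Q=D_T\cdot\mathbb P$ on $\mathcal F_T$.*

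REMARK 2.4. 1. As in [1], $D$ is a supermartingale in the filtration $(\mathcal F_{t+})$. Its path regularity is meant $\mathbb P$-almost surely.

2. In [1], $R_\infty$ is also written as $\lim_nR_n$. On exploding paths this limit can be smaller than the exit time used here, so our reading gives the stronger form of (2.8).

3. The proof in [1] also represents $D$ as a stochastic exponential before $S_\infty$. That formula is not part of the theorem, and we do not derive it.

**3. Solving the stopped martingale problem by minimization.** If $f\in C_c^2(E)$, then also $e^f-1\in C_c^2(E)$. We can therefore define the nonlinear operators
$$\mathcal Hf=e^{-f}\mathcal A(e^f-1),\qquad\mathcal Kf=\tilde{\mathcal A}f-\mathcal Hf .$$
The first lemma contains all that we need to know about the coefficients. Its first inequality will give absolute continuity, and its second will give equivalence.

LEMMA 3.1. *There are measurable functions $0\le\lambda_N\le\lambda$, with $\lambda_N\to0$ on $\{\lambda<\infty\}$, such that on $U_\Delta$, for all $f\in C_c^2(E)$ and $N\ge1$,*
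$$\mathcal Kf\le\lambda\qquad\text{and}\qquad\frac1N\sum_{j=1}^N\big[\mathcal K(2^{-j}f)\big]^+\le\lambda_N .$$

PROOF. At $\Delta$ all terms vanish. Fix $x\in U$ and omit it from the notation. We count killing as one more jump: put $\nu=\mu(x,\cdot)+\gamma\delta_\Delta$, and let
$$(\phi,w)(\xi)=\big(\phi_3(x,\xi),\,f(x+\xi)-f(x)\big)\ \text{ for }\xi\in\mathbb R^d,\qquad(\phi,w)(\Delta)=\big(\phi_2,\,-f(x)\big).$$
Write $q=\langle\alpha\phi_1,\phi_1\rangle$ and $v=\langle\alpha\nabla f,\nabla f\rangle^{1/2}$, so that $\lambda=q/2+\int\ell(\phi)\,d\nu$. By (2.2) and (2.3),
$$\tilde{\mathcal A}f=\mathcal Af+\langle\alpha\phi_1,\nabla f\rangle+\int(\phi-1)w\,d\nu,\qquad\mathcal Hf=\mathcal Af+\frac{v^2}2+\int(e^w-1-w)\,d\nu .$$
Subtract, use the Cauchy–Schwarz inequality and replace $f$ by $sf$, where $s>0$. This gives
$$\mathcal K(sf)\le h(sv)+\int k_\phi(sw)\,d\nu,\qquad\text{where }\ h(u)=\sqrt q\,u-\frac{u^2}2,\quad k_p(u)=pu-e^u+1 .$$
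Since $\max h=q/2$ and $\max k_p=\ell(p)$, the first inequality follows.

Suppose that a function $g$ satisfies $g(u)\le C|u|$ for all $u$, and $g(u)\le0$ for $|u|\ge r$. Summing a geometric series gives $\sum_{j\ge1}g(2^{-j}u)^+\le2Cr$ for every $u$. For $h$ we may take $C=\sqrt q$ and $r=2\sqrt q$. For $k_p$ with $p>0$ we may take $C=|p-1|$ and $r=2p+1/p$. Hence the second inequality holds with
$$\lambda_N=\frac q2\wedge\frac{4q}N+\int\Big(\ell(\phi)\wedge\frac{2|\phi-1|(2\phi+1/\phi)}N\Big)\,d\nu .$$
If $\lambda<\infty$, this tends to $0$ by dominated convergence. □

For the rest of this section, fix $n$ and write $S=S_n$ and $\Lambda=\Lambda_n$. Let $\mathcal G$ be the set of random variables
$$G=\sum_{i=0}^{m-1}\big(\tilde M^{f_i}_{t_{i+1}\wedge S}-\tilde M^{f_i}_{t_i\wedge S}\big),\qquad0=t_0<\dots<t_m=n,\tag{3.1}$$
where $f_i$ takes finitely many values in $C_c^2(E)$, each on a set in $\mathcal F_{t_i}$. Since $\tilde M^f$ is linear in $f$, the set $\mathcal G$ is a vector space of bounded random variables. A probability measure under which every $G\in\mathcal G$ has mean zero makes all the processes $\tilde M^f_{\cdot\wedge S}$ martingales. Given (3.1), we write $f_t=f_i$ for $t_i\le t<t_{i+1}$.

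LEMMA 3.2. *If $\mathbb P$ solves the martingale problem for $\mathcal A$, then for $G$ as in (3.1),*
$$\mathbb E_{\mathbb P}\Big[\exp\Big(G+\int_0^S(\mathcal Kf_t)(X_t)\,dt\Big)\Big]=1 .$$

PROOF. For $f\in C_c^2(E)$, put $C_t=\exp\big(-\int_0^t\mathcal Hf(X_s)\,ds\big)$ and $Y^f_t=e^{f(X_t)}C_t$. The process
$$V_t=e^{f(X_t)}-\int_0^t(e^f\mathcal Hf)(X_s)\,ds=e^{f(X_0)}+M_t^{e^f-1}$$
is a martingale, bounded on bounded intervals. Ordinary integration by parts gives $Y^f_t=V_t+\int_0^t(V_t-V_s)\dot C_s\,ds$. By Fubini's theorem, $Y^f$ is a martingale as well.

The exponential in the lemma equals $\prod_iY^{f_i}_{t_{i+1}\wedge S}/Y^{f_i}_{t_i\wedge S}$. By optional stopping, the $i$th factor has conditional mean $1$ given $\mathcal F_{t_i}$. □

PROPOSITION 3.3. *Suppose that $\mathbb P$ solves the martingale problem for $\mathcal A$ and that $\mathbb E_{\mathbb P}[e^\Lambda]<\infty$. Then there is a probability measure $\mathbb Q_n\sim\mathbb P$ under which $\tilde M^f_{\cdot\wedge S}$ is a martingale for every $f\in C_c^2(E)$.*

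PROOF. *Existence.* The measure $\rho=e^\Lambda\cdot\mathbb P$ is finite and equivalent to $\mathbb P$. Since $X_t\in U_\Delta$ for $t<S$, Lemmas 3.1 and 3.2 give
$$c:=\inf_{G\in\mathcal G}\int e^G\,d\rho\in[1,\infty).$$
Let $(G_k)$ be a minimizing sequence. As $(G_j+G_k)/2\in\mathcal G$,
$$\int\big(e^{G_j/2}-e^{G_k/2}\big)^2d\rho\le\int e^{G_j}d\rho+\int e^{G_k}d\rho-2c\longrightarrow0 .$$
So $e^{G_k/2}$ converges in $L^2(\rho)$, and $e^{G_k}$ converges in $L^1(\rho)$ to some $Z\ge0$ with $\int Z\,d\rho=c$. For $G\in\mathcal G$ and $\varepsilon\in\mathbb R$,
$$\int Ze^{\varepsilon G}\,d\rho=\lim_k\int e^{G_k+\varepsilon G}\,d\rho\ge c,$$
with equality at $\varepsilon=0$. Differentiating there gives $\int ZG\,d\rho=0$. Thus $\mathbb Q_n=c^{-1}Z\cdot\rho$ has the required martingale property.

*Positivity.* It remains to prove that $\mathbb P[Z>0]=1$. For $G$ as in (3.1), let
$$\Gamma_j=\int_0^S\big[\mathcal K(2^{-j}f_t)\big]^+(X_t)\,dt,\qquad L_N=\int_0^S\lambda_N(X_t)\,dt .$$
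By Lemma 3.1, $\Gamma_j\le\Lambda$ and $\frac1N\sum_{j\le N}\Gamma_j\le L_N$. The variables $L_N$ do not depend on $G$, and they tend to $0$ on $\{\Lambda<\infty\}$ by dominated convergence.

Apply Lemma 3.2 to $2^{-j}G$. Since $e^{2^{-j}G}\le1+e^G$ and $e^{\Gamma_j}-1\le e^\Lambda(1\wedge\Gamma_j)$, we get
$$1\le\mathbb E_{\mathbb P}\big[e^{2^{-j}G+\Gamma_j}\big]\le\mathbb E_{\mathbb P}\big[e^{2^{-j}G}\big]+\int(1+e^G)(1\wedge\Gamma_j)\,d\rho .$$
Average over $j\le N$, which bounds the last factor by $1\wedge L_N$. Then take $G=G_k$ and let $k\to\infty$. As $e^{G_k}\to Z$ in $L^1(\rho)$, and hence in $L^1(\mathbb P)$,
$$1\le\frac1N\sum_{j=1}^N\mathbb E_{\mathbb P}\big[Z^{2^{-j}}\big]+\int(1+Z)(1\wedge L_N)\,d\rho .$$
As $N\to\infty$, dominated convergence shows that the first term tends to $\mathbb P[Z>0]$ and the second to $0$. □

**4. Proof of Theorem 2.3.** Well-posedness enters only through the following standard fact (compare [5], Lemma 4.5.16 and Theorem 4.6.1), which is proved in the Appendix.

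LEMMA 4.1. *Let $\mathbb Q$ solve the martingale problem for $\tilde{\mathcal A}$, assumed well posed, and let $S$ be a bounded stopping time. If a probability measure $\mathbb Q'$ agrees with $\mathbb Q$ on $\mathcal F_0$ and makes every $\tilde M^f_{\cdot\wedge S}$ a martingale, then $\mathbb Q'=\mathbb Q$ on $\mathcal F_S$.*

Take $\mathbb Q_n$ from Proposition 3.3. On $\mathcal F_0$ we have $\mathbb Q\ll\mathbb P\sim\mathbb Q_n$; let $\theta_n$ be the density of $\mathbb Q$ with respect to $\mathbb Q_n$ there. Bounded martingales remain martingales under an $\mathcal F_0$-measurable change of density. So Lemma 4.1 gives $\mathbb Q=\theta_n\cdot\mathbb Q_n$ on $\mathcal F_{S_n}$. Hence $\mathbb Q\ll\mathbb P$ on $\mathcal F_{S_n}$, with equivalence if $\mathbb Q\sim\mathbb P$ on $\mathcal F_0$.

Let $T$ be a stopping time and $A\in\mathcal F_{T+}$. Then
$$A\cap\{T<S_n\}=\bigcup_{r\text{ rational}}\big(A\cap\{T<r\}\cap\{r<S_n\}\big)\in\mathcal F_{S_n}.$$
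Letting $n\to\infty$, we find that
$$\mathbb P[A]=0\quad\Longrightarrow\quad\mathbb Q[A\cap\{T<S_\infty\}]=0.\tag{4.1}$$
If $\mathbb Q\sim\mathbb P$ on $\mathcal F_0$, the same holds with $\mathbb P$ and $\mathbb Q$ exchanged. This proves (2.7).

For $D$ we take the usual density process of the absolutely continuous part of $\mathbb Q$ (compare [8], Chapters III and IV). Let $\mathbb M=(\mathbb P+\mathbb Q)/2$, let $z$ be a $[0,2]$-valued càdlàg version of $\mathbb E_{\mathbb M}[d\mathbb P/d\mathbb M\mid\mathcal F_{t+}]$, $t\in[0,\infty]$, and put
$$D=\frac{2-z}{z}\,\mathbb 1_{\{z>0\}} .$$
By optional sampling, $\mathbb P$ and $\mathbb Q$ have the $\mathbb M$-densities $z_T$ and $2-z_T$ on $\mathcal F_{T+}$. Therefore
$$\mathbb P[z_T=0]=0,\qquad\mathbb E_{\mathbb P}[D_T\mathbb 1_A]=\mathbb Q[A\cap\{z_T>0\}]\quad\text{for }A\in\mathcal F_{T+}.\tag{4.2}$$
A nonnegative martingale stays at zero once it or its left limit vanishes. Since $\mathbb P[z_\infty=0]=0$, it follows that $D$ is $\mathbb P$-almost surely càdlàg. It also follows that the sets $\{z_t>0\}$ decrease in $t$ up to $\mathbb M$-null sets, so $D$ is a $\mathbb P$-supermartingale by (4.2).

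Applying (4.1) to $A=\{z_T=0\}$ gives $\mathbb Q[z_T=0,\,T<S_\infty]=0$. Now (4.2) yields (2.5) and (2.6), even with $\mathcal F_{T+}$ in place of $\mathcal F_T$.

Finally, assume the hypotheses of (2.8). On $\{T<R_\infty\}$ we have $T\wedge T_n<S_\infty$. By what was just proved, $D_{T\wedge T_n}$ is the density of $\mathbb Q$ with respect to $\mathbb P$ on $\mathcal F_{(T\wedge T_n)+}$. These densities form a uniformly integrable martingale, whose limit is a density on $\sigma(\bigcup_n\mathcal F_{(T\wedge T_n)+})$. By Proposition 2.1, $\mathbb Q\ll\mathbb P$ on $\mathcal F_{T+}$. Thus $\mathbb Q[z_T=0]=0$, and (4.2) gives (2.8). □

## APPENDIX

PROOF OF PROPOSITION 2.1. Let $\mathcal B=\sigma(\bigcup_n\mathcal F_{(T\wedge T_n)+})$ and $B=\bigcup_n\{T<T_n\}$. For $A\in\mathcal F_{T+}$ we have $A\cap\{T<T_n\}\in\mathcal F_{(T\wedge T_n)+}$. Hence $A\cap B\in\mathcal B$, and in particular $B\in\mathcal B$.

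Outside $B$ we have $T\wedge T_n=T_n$ for all $n$. Moreover, $X_t\in E$ forces $t<T_n$ for some $n$. So for Borel sets $F\subset E$,
$$\{X_t\in F\}\setminus B=\bigcup_n\{X_t\in F,\ t<T\wedge T_n\}\setminus B\in\mathcal B .$$
The events $\{X_t\in F\}$ generate $\mathcal F$, so $A\setminus B\in\mathcal B$ as well. □

PROOF OF LEMMA 4.1. The only path starting at $\Delta$ is constant, so well-posedness extends to initial distributions on $E_\Delta$. Let $\eta$ be the law of $X_S$ under $\mathbb Q'$. Let $K(x,\cdot)$ be a regular conditional distribution, given $X_0=x$, of the solution with initial distribution $\eta$. It exists because $\Omega$ is a Borel subset of a Skorokhod space.

Fix $f\in C_c^2(E)$. The martingale property of $\tilde M^f$ amounts to countably many identities, each of which survives conditioning on $X_0$. Hence $\tilde M^f$ is a $K(x,\cdot)$-martingale for $\eta$-almost every $x$.

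Draw $(\omega,\omega')$ from $\mathbb Q'(d\omega)K(X_S(\omega),d\omega')$, and write $u=S(\omega)$. Almost surely $\omega'(0)=\omega(u)$. The path $\bar\omega$ that equals $\omega$ on $[0,u]$ and $\omega'(\cdot-u)$ afterwards then belongs to $\Omega$, and
$$\tilde M^f_t(\bar\omega)=\tilde M^f_{t\wedge u}(\omega)+\tilde M^f_{(t-u)^+}(\omega').$$
Let $s<t$ and $B\in\mathcal F_s$. We claim that the increment of each term over $[s,t]$, multiplied by $\mathbb 1_B(\bar\omega)$, has mean zero. The first increment vanishes unless $u>s$, and then $\mathbb 1_B(\bar\omega)=\mathbb 1_B(\omega)$, so the hypothesis on $\mathbb Q'$ applies. For the second, fix $\omega$. Then $\mathbb 1_B(\bar\omega)$ is an $\mathcal F_{(s-u)^+}$-measurable function of $\omega'$, so the martingale property under $K$ applies.

The law of $\bar\omega$ therefore solves the martingale problem for $\tilde{\mathcal A}$. It has the same initial distribution as $\mathbb Q$, so it equals $\mathbb Q$. If $A\in\mathcal F_S$, then both $A\cap\{S=u\}$ and $A^c\cap\{S=u\}$ lie in $\mathcal F_u$. Since $\bar\omega=\omega$ on $[0,u]$, we get $\mathbb 1_A(\bar\omega)=\mathbb 1_A(\omega)$, and hence $\mathbb Q[A]=\mathbb Q'[A]$. □

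## REFERENCES

[1] CHERIDITO, P., FILIPOVIĆ, D. and YOR, M. (2005). Equivalent and absolutely continuous measure changes for jump-diffusion processes. *Ann. Appl. Probab.* **15** 1713–1732.

[2] CRIENS, D. and GLAU, K. (2016). Martingale property in terms of semimartingale problems. arXiv:1605.08804.

[3] CRIENS, D. and GLAU, K. (2018). Absolute continuity of semimartingales. *Electron. J. Probab.* **23**. arXiv:1706.04944.

[4] CSISZÁR, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. *Ann. Probab.* **3** 146–158.

[5] ETHIER, S. N. and KURTZ, T. G. (1986). *Markov Processes: Characterization and Convergence.* Wiley, New York.

[6] FENG, J. and KURTZ, T. G. (2006). *Large Deviations for Stochastic Processes.* Amer. Math. Soc., Providence, RI.

[7] FRITTELLI, M. (2000). The minimal entropy martingale measure and the valuation problem in incomplete markets. *Math. Finance* **10** 39–52.

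[8] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[9] LARSSON, M. and RUF, J. (2014). Convergence of local supermartingales and Novikov–Kazamaki type conditions for processes with jumps. arXiv:1411.6229.

[10] LÉONARD, C. (2012). Girsanov theory under a finite entropy condition. In *Séminaire de Probabilités XLIV. Lecture Notes in Math.* **2046** 429–465. Springer, Berlin.

[11] LÉPINGLE, D. and MÉMIN, J. (1978). Sur l'intégrabilité uniforme des martingales exponentielles. *Z. Wahrsch. Verw. Gebiete* **42** 175–203.

[12] PALMOWSKI, Z. and ROLSKI, T. (2002). A technique for exponential change of measure for Markov processes. *Bernoulli* **8** 767–785.

[13] ROGERS, L. C. G. (1994). Equivalent martingale measures and no-arbitrage. *Stochastics Stochastics Rep.* **51** 41–49.

[14] RUF, J. (2013). A new proof for the conditions of Novikov and Kazamaki. *Stochastic Process. Appl.* **123** 404–421.
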